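\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{mathptmx}
\usepackage{amsthm,amsmath}
\usepackage{microtype}
\usepackage[mathcal]{euscript}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{clm}{Claim}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\stree}{\mathcal{T}}
\newcommand{\minplus}{\mbox{$(\min,+)$}}
\newcommand{\maxplus}{\mbox{$(\max,+)$}}
\newcommand{\MST}{\mathrm{MST}}
\newcommand{\Min}{\mathrm{Min}}
\newcommand{\Max}{\mathrm{Max}}
\newcommand{\prob}[1]{\mathrm{Pr}\left\{#1\right\}}
\newcommand{\E}{\mathrm{E}\,}
\newcommand{\euler}{\mathrm{e}}

\begin{document}
\title{Pure Dynamic Programming Needs $2^{n-o(n)}$ Operations\\ for Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A dynamic programming (DP) algorithm is called pure if it is a fixed
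  sequence of min (or max) and addition operations. Jukna and Seiwert
  proved that such algorithms need $2^{\Omega(\sqrt n)}$ operations to
  compute the minimum weight of a spanning tree of an undirected
  $n$-vertex graph. We show that the true number is $2^{n\pm o(n)}$,
  and that this is also the monotone arithmetic complexity of the
  spanning tree polynomial. We then show that approximation within a
  factor $r$ takes $2^{n/2^{\Theta(r)}}$ operations, up to a
  polynomial factor. So the best factor that pure DP achieves with
  polynomially many operations is $\Theta(\log n)$, on a problem that
  the greedy algorithm solves exactly. Finally, $2^{\Omega(n)}$
  operations remain necessary for the exact problem if multiplication
  by positive constants is allowed. This answers a question of
  Hertrich and Stargalla.
\end{abstract}

\section{Introduction and results}

The recursions of many classical dynamic programming (DP) algorithms
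are fixed before the input weights arrive, and consist only of
additions and of taking minima, or only of additions and of taking
maxima. Such algorithms are called \emph{pure}. The Floyd--Warshall
algorithm for shortest paths~\cite{floyd} and the Held--Karp algorithm
for the travelling salesman problem~\cite{held} are of this kind.

Jukna and Seiwert~\cite{JS19} showed that pure DP can be far slower
than a greedy algorithm. Their example is the minimum spanning tree
problem, which Kruskal's algorithm~\cite{kruskal} solves in
$O(n^2\log n)$ steps. In this paper we determine how slow pure DP is
on this problem, and how much it can gain by settling for an
approximate answer.

Let $\stree_n$ be the family of spanning trees of the complete
undirected graph $K_n$ on $[n]=\{1,\ldots,n\}$, and give each edge $e$
a variable $x_e$. The \emph{spanning tree polynomial} and the
\emph{minimum spanning tree problem} are
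\[
f_n(x)=\sum_{T\in\stree_n}\prod_{e\in T}x_e
\qquad\mbox{and}\qquad
\MST_n(x)=\min_{T\in\stree_n}\sum_{e\in T}x_e\,.
\]
Let $L(f_n)$ be the smallest size of a monotone arithmetic
$(+,\times)$ circuit computing $f_n$. For $r\geq1$, let $\Min_r(n)$ be
the smallest size of a \minplus{} circuit $\Phi$ such that
$\MST_n(x)\leq\Phi(x)\leq r\cdot\MST_n(x)$ for all nonnegative real
weights~$x$. Let $\Max(n)$ be the smallest size of a \maxplus{}
circuit computing the maximum weight of a spanning tree for all such
weights. Gates have two inputs, circuits may use nonnegative
constants, and size is the number of non-input gates.

The main theorem of~\cite{JS19} is the lower bound
$2^{\Omega(\sqrt n)}$ on $L(f_n)$, $\Min_1(n)$ and $\Max(n)$. To our
knowledge, it has not been improved since.\footnote{The first version
  of their report, ECCC TR18-049, stated $2^{\Omega(n)}$. The revised
  and the published versions state $2^{\Omega(\sqrt n)}$.}  We obtain
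a linear exponent with the optimal leading constant.

\begin{thm}\label{thm:main}
  There is a constant $c>0$ such that
  \[
  2^{\,n-O(n/\log^c n)}\ \leq\ L(f_n),\ \Min_1(n),\ \Max(n)\ \leq\
  2^{\,n+O(\log^2 n)}\,.
  \]
\end{thm}

The proof in~\cite{JS19} counts trees made of about $\sqrt n$ stars.
We count Hamiltonian paths instead. One ingredient is a communication
lower bound of Raz and Spieker~\cite{raz}. It was first applied to
pure DP by Kluk and Nederlof~\cite{kluk}, who proved lower bounds
$2^{\Omega(k\log\log k)}$ for travelling salesman tours and directed
spanning trees in certain graphs of pathwidth~$k$.

\paragraph{Relation to pure DP algorithms}
On inputs of a given length, a pure DP algorithm is a \emph{tropical}
circuit, that is, a \minplus{} or a \maxplus{} circuit. We treat
tropical and arithmetic circuits together. Call arithmetic $\times$
gates and tropical $+$ gates \emph{product gates}, and call the other
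non-input gates \emph{choice gates}. A \emph{parse tree} is obtained
by unfolding the circuit from its output, following both inputs of
each product gate and one input of each choice gate. It
\emph{produces} the multigraph on $[n]$ that has one copy of the edge
$e$ for each leaf labeled~$x_e$. In arithmetic circuits, we assume
that zero constants have been eliminated. Facts like the following go
back to Jerrum and Snir~\cite{jerrum}; see also~\cite{JS20}.

\begin{lem}\label{lem:produce}
  \textup{(a)} If a \minplus{} circuit approximates $\MST_n$ within
  the factor $r$, then all multigraphs it produces are connected.
  Moreover, every $T\in\stree_n$ is the set of distinct edges of some
  produced multigraph with at most $r(n-1)$ edges.

  \textup{(b)} If a circuit is of one of the three kinds in
  Theorem~\ref{thm:main}, then it produces every spanning tree, and
  every multigraph with $n-1$ edges that it produces is a spanning
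  tree.
\end{lem}

\begin{proof}
  Constants in a tropical circuit can be ignored: multiply all weights
  by $\lambda$, divide the output by $\lambda$, and let
  $\lambda\to\infty$. The circuit then computes the minimum, or the
  maximum, weight of a produced multigraph.

  (a) Give weight $0$ to the edges of a produced multigraph, and
  weight $1$ to all others. The output is $0$, so the multigraph is
  connected. Next, give weight $1$ to the edges of $T$, and weight
  $rn$ to all others. Some produced multigraph has weight at most
  $r(n-1)$. It uses only edges of $T$ and, being connected, uses all
  of them.

  (b) For arithmetic circuits this holds because nothing cancels, and
  for \minplus{} circuits it follows from (a) with $r=1$. Take a
  \maxplus{} circuit. Weight $1$ on the edges of a produced multigraph
  and $0$ elsewhere shows that this multigraph is a forest. Weight $1$
  on $T$ and $0$ elsewhere shows that some produced forest
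  contains~$T$.
\end{proof}

\paragraph{Greedy also beats approximating pure DP}
In~\cite{JS20}, Jukna and Seiwert proved superpolynomial lower bounds
for tropical circuits that approximate some other optimization
problems. A basic tool for minimization is the monotone Boolean
complexity of the decision version of the problem. This tool cannot
help here, because graph connectivity has monotone circuits of size
$O(n^3)$. We know of no earlier superpolynomial lower bound even on
$\Min_2(n)$. Our second theorem covers all factors.

\begin{thm}\label{thm:approx}
  There is a constant $C$ such that, for all $n\geq3$ and $r\geq1$,
  \[
  2^{\,n/C^r}\ \leq\ \Min_r(n)\ \leq\ O(n^4)\cdot2^{\,O(n\euler^{-r/3})}\,.
  \]
\end{thm}

Thus every constant factor requires $2^{\Omega(n)}$ operations. The
factor $3\ln n$ is achievable with $O(n^4)$ operations, but for each
fixed $\delta>0$, even $2^{n^{1-\delta}}$ operations do not achieve a
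factor $o(\log n)$.

\paragraph{Directed versus undirected spanning trees}
For the \emph{arborescence polynomial}, in which $x_{uv}$ and $x_{vu}$
are different variables, Jerrum and Snir~\cite{jerrum} proved a lower
bound of roughly $(4/3)^n$. Chattopadhyay, Datta, Ghosal and
Mukhopadhyay~\cite{cdgm} extended the bound $2^{\Omega(n)}$ to
arborescences in bounded-degree expanders. Both arguments use
orientations. Identifying $x_{uv}$ with $x_{vu}$ turns the
arborescence polynomial of the complete digraph into $f_n$, so our
lower bounds carry over to it. In particular,
Theorem~\ref{thm:main} raises the base $4/3$ to~$2$.

Hertrich and Stargalla~\cite{hertrich} recently proved a lower bound
of roughly $(9/7)^n$ for arborescences in a stronger model. Their
\maxplus{} circuits may also multiply by positive constants, and these
\emph{scalar gates} are not counted in the size. They left the
undirected case open, and we settle it.

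\begin{thm}\label{thm:scalar}
  Every \maxplus{} circuit with scalar gates that computes the maximum
  weight of a spanning tree of $K_n$, for all nonnegative weights, has
  size $2^{\Omega(n)}$.
\end{thm}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

From now on, a \emph{path} is an ordering $(v_1,\ldots,v_n)$ of $[n]$,
with the edges $e_i=\{v_i,v_{i+1}\}$. So there are $n!$ paths.

A \emph{rectangle} with $h$ sides is a sequence $(\A_1,\ldots,\A_h)$
of nonempty families of edge sets such that $A_1\cup\cdots\cup A_h$ is
a connected graph on $[n]$ for every choice of $A_j\in\A_j$. A
rectangle assigns colors to sets of vertices as follows.

\begin{lem}\label{lem:color}
  For every rectangle and every nonempty proper subset $X$ of $[n]$,
  there is a \emph{color} $\chi(X)\in[h]$ such that every set in
  $\A_{\chi(X)}$ contains an edge with exactly one endpoint in~$X$.
\end{lem}

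\begin{proof}
  Otherwise each side contains a set with no such edge, and the union
  of these sets is disconnected.
\end{proof}

A rectangle with three sides \emph{splits} a path if the edges of the
path can be partitioned into sets $A_1\in\A_1$, $A_2\in\A_2$ and
$A_3\in\A_3$ with at most $n/2$ edges each. The next lemma is a
version of the usual decomposition of monotone
circuits~\cite{jerrum,valiant}. As in~\cite{jerrum}, we keep the two
inputs of a product gate apart; this is needed to reach the base~$2$.

\begin{lem}\label{lem:split}
  Let $n\geq3$. If a circuit as in Lemma~\ref{lem:produce}\textup{(b)}
  has size $t$, then there are at most $n^2t$ three-sided rectangles
  such that every path is split by one of them.
\end{lem}

\begin{proof}
  For each path, fix a parse tree producing it. Walk down from the
  root as long as some child has more than $n/2$ variable leaves below
  it. The walk stops at a product gate. The left subtree, the right
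  subtree and the rest of the parse tree each have at most $n/2$
  variable leaves, and they partition the path into edge sets
  $A_1,A_2,A_3$. Record the gate and the numbers $|A_1|$ and $|A_2|$.
  There are at most $n^2t$ records.

  For a fixed record, let $\A_j$ consist of the sets $A_j$ of all
  paths with this record. The three parts, even when taken from
  different parse trees, fit together into a parse tree with $n-1$
  variable leaves. By Lemma~\ref{lem:produce}(b), it produces a
  spanning tree. So $(\A_1,\A_2,\A_3)$ is a rectangle.
\end{proof}

\begin{lem}\label{lem:main}
  There is a constant $c>0$ such that every three-sided rectangle
  splits at most $n!\cdot2^{-n+O(n/\log^c n)}$ paths.
\end{lem}

The lower bound of Theorem~\ref{thm:main} follows, since the $n^2t$
rectangles of Lemma~\ref{lem:split} must together split all $n!$
paths.

To prove Lemma~\ref{lem:main}, we need the result of Raz and Spieker.
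Let $U$ and $W$ be disjoint sets of size~$m$. Call a pair of
bijections $\alpha\colon U\to W$ and $\beta\colon W\to U$
\emph{cyclic} if these two perfect matchings together form a
Hamiltonian cycle. There are $m!\,(m-1)!$ cyclic pairs. A \emph{cyclic
  product} is a set $\mathcal{X}\times\mathcal{Y}$ of pairs
$(\alpha,\beta)$, all of which are cyclic. Raz and
Spieker~\cite[Theorem~1]{raz} proved that $2^{\Omega(m\log\log m)}$
cyclic products are needed to cover all cyclic pairs.

Let $\rho(m)$ be the largest fraction of all cyclic pairs contained in
one cyclic product. Relabelings of $U$ and $W$ act transitively on the
cyclic pairs. So $\lceil 2m\ln m/\rho(m)\rceil$ independent random
relabelings of a largest cyclic product miss, in expectation, at most
$m!\,(m-1)!\,m^{-2m}<1$ cyclic pairs. Hence there is a constant
$c_0\in(0,1)$ such that, for all large $m$,
\begin{equation}\label{eq:raz}
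  \rho(m)\leq(\log m)^{-c_0m}\,.
\end{equation}
This passage from coverings to densities is also used in~\cite{kluk}.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
  Let $n$ be large, and fix a rectangle $(\A_1,\A_2,\A_3)$ with its
  coloring~$\chi$. A \emph{colored path} is a path whose edges have
  colors from $\{1,2,3\}$, each color being used at most $n/2$ times.
  It is \emph{good} if, for each $j$, its set of edges of color $j$
  belongs to~$\A_j$. It suffices to bound the number of good colored
  paths.

  A \emph{switch} of a colored path is an inner vertex whose two edges
  have different colors. Call a colored path \emph{admissible} if, at
  each vertex $v$ that is not a switch, the edges have the color
  $\chi(\{v\})$. By Lemma~\ref{lem:color}, every good colored path is
  admissible. We will show that admissible paths with few switches are
  rare, and that admissible paths with many switches are rarely good.

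  \begin{clm}\label{clm:count}
    At most $3(\euler n)^3(30n/k)^k\,2^{-n}\,n!$ admissible colored
    paths have exactly $k$ switches.
  \end{clm}

  \begin{proof}
    No colored path is monochromatic, so $k\geq1$. There are at most
    $3\cdot2^k\binom nk\leq3(2\euler n/k)^k$ possible sequences of edge
    colors; fix one. Let $m_j$ be the number of non-switch positions
    whose edges have color $j$. Then $m_1+m_2+m_3=n-k$. A maximal
    monochromatic subpath has a switch at one of its ends, so it has
    no more non-switch positions than edges. Hence $m_j\leq n/2$.

    The switch positions can be filled in at most $n^k$ ways. Each
    remaining vertex $v$ must go to a position of color $\chi(\{v\})$,
    which leaves at most $m_1!\,m_2!\,m_3!$ possibilities. From
    $m!\leq\euler m(m/\euler)^m$ for $m\geq1$, we get
    $m_j!\leq\euler n\,(n/(2\euler))^{m_j}$. So the number of orderings
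    is at most
    \[
    n^k(\euler n)^3\Big(\frac n{2\euler}\Big)^{n-k}
    =(\euler n)^3(2\euler)^k2^{-n}\Big(\frac n\euler\Big)^n
    \leq(\euler n)^3(2\euler)^k2^{-n}n!\,.
    \]
    The claim follows because $4\euler^2<30$.
  \end{proof}

  \begin{clm}\label{clm:switch}
    Let $c=c_0/8$ and $k\geq\sqrt n$. Among the admissible colored
    paths with $k$ switches, the fraction of good ones is at most
    $3(\log n)^{-ck}$.
  \end{clm}

  \begin{proof}
    Every switch sees two colors, so some color is seen by at least
    $2k/3$ switches. Fix a color $j$ and a number $l\geq2k/3$. Let
    $\Omega$ be the set of admissible colored paths with $k$ switches,
    exactly $l$ of which see the color $j$. Put $m=\lfloor
    l/2\rfloor$. We will show that at most a $\rho(m)$ fraction of
    $\Omega$ is good. This suffices: we have $m\geq k/4$ and $\log
    m\geq\sqrt{\log n}$, so \eqref{eq:raz} gives $\rho(m)\leq(\log
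    n)^{-ck}$, and we can sum over $l$ and the three colors~$j$.

    Call the edges of color $j$ \emph{red}, and the others
    \emph{blue}. Take a member of $\Omega$, and let each vertex carry
    the color of the edge to its successor. Cut the sequence of
    vertices just before each of the $l$ switches that see red. This
    gives \emph{pieces} $Q_0,Q_1,\ldots,Q_l$, which alternately carry
    only red and only blue. Let
    \[
    U=\{Q_0,Q_2,\ldots,Q_{2m-2}\}\qquad\mbox{and}\qquad
    W=\{Q_1,Q_3,\ldots,Q_{2m-1}\}\,,
    \]
    and call $Q_{2m}\cdots Q_l$ the \emph{tail}. Permute the pieces of
    $U\setminus\{Q_0\}$ among themselves, and those of $W$ among
    themselves. This preserves the pieces, the switches, the colors at
    all other vertices, and the number of edges of each color. So
    these permutations partition $\Omega$ into classes of size
    $m!\,(m-1)!$.

    The members of one class correspond to the cyclic pairs
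    $(\alpha,\beta)$ on $U$ and $W$. Here $\alpha(Q)$ or $\beta(Q)$ is
    the piece following $Q$, except that we put $\beta(Q)=Q_0$ when $Q$
    is followed by the tail. Suppose that the pieces in $U$ carry red;
    the other case is symmetric. Then the red edges are determined by
    $\alpha$, and the blue edges, with their original colors, are
    determined by~$\beta$.

    Let $(\alpha,\beta')$ and $(\alpha',\beta)$ be good members of the
    class. By the definition of a rectangle, the red edges of the
    first and the blue edges of the second form a connected graph. If
    $(\alpha,\beta)$ were not cyclic, one of its cycles would avoid
    $Q_0$, and no edge of this graph would leave the union of the
    pieces on that cycle. So $(\alpha,\beta)$ is cyclic. Hence the
    good members of the class lie in one cyclic product, and form at
    most a $\rho(m)$ fraction of the class.
  \end{proof}

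  By the two claims, the number of good colored paths is at most
  $9(\euler n)^3\,2^{-n}\,n!$ times
  \[
  \sum_{k<\sqrt n}(30n)^k+\sum_{\sqrt n\leq k\leq n}
  \Big(\frac{30n}{k\log^c n}\Big)^k\,.
  \]
  Since $(y/k)^k\leq\euler^{y/\euler}$ for all $y,k>0$, this sum is
  $2^{O(n/\log^c n)}$.
\end{proof}

\begin{rem}
  The error term comes from \eqref{eq:raz}. With a bound $\rho(m)\leq
  m^{-\Omega(m)}$ in its place, the same calculation gives the lower
  bound $2^{n-n^{1-\Omega(1)}}$. See Zhang~\cite{zhang} for recent
  progress on the problem of Raz and Spieker; our proof does not use
  it.
\end{rem}

\paragraph{The upper bound}
For tropical circuits, the usual DP over subsets suffices. Every tree
with an edge has a leaf, so the minimum weight $M(X)$ of a tree with
vertex set $X$ satisfies $M(\{v\})=0$ and
\begin{equation}\label{eq:dp}
  M(X)=\min\left\{M(X\setminus\{v\})+x_{uv}\colon u,v\in X,\ u\neq v\right\}\,.
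\end{equation}
This takes $O(n^22^n)$ gates, and works equally for maximization.

An arithmetic circuit must also get the coefficients right. Introduce
commuting variables $y_1,\ldots,y_n$ with $y_u^2=0$. Define
$F_{v,0}=1$ and
\begin{equation}\label{eq:F}
  F_{v,k}=\sum_{u\neq v}\sum_{j=0}^{k-1}\frac{j+1}k\,x_{uv}\,y_u\,
  F_{u,j}\,F_{v,k-1-j}\,.
\end{equation}
If $|X|=k$ and $v\notin X$, then the coefficient of $\prod_{u\in
  X}y_u$ in $F_{v,k}$ is the spanning tree polynomial of
$X\cup\{v\}$. Indeed, by induction, a tree rooted at $v$ arises once
for each child $u$ of $v$. Its weight is then the number of vertices
in the subtree of $u$ divided by $k$, and these weights sum to~$1$. So
$f_n$ is a coefficient of $F_{1,n-1}$.

Store a polynomial in $y$ as the table of its $2^n$ coefficients. A
\emph{step} adds two tables, or multiplies a table by a positive
constant or by one variable. It costs at most $2^n$ gates. For $k<n$,
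let $N(k)$ be the number of steps needed to compute, from a given
table $G$, all products $GF_{v,i}$ with $v\in[n]$ and $i\leq k$. We
compute them in the order of increasing $i$, and apply to each of them
the procedure for $\lfloor k/2\rfloor$. When \eqref{eq:F} is used for
$GF_{v,i}$, each required product $GF_{u,j}F_{v,i-1-j}$ is already
available: both of its indices $j$ and $i-1-j$ are below $i$, and the
smaller one is at most $\lfloor k/2\rfloor$. Hence $N(0)=0$ and
$N(k)\leq n^2N(\lfloor k/2\rfloor)+O(n^4)$. Taking $G=1$, we get
$L(f_n)\leq2^nN(n-1)=2^{n+O(\log^2n)}$. \qed

\section{Proof of Theorem~\ref{thm:approx}}

An approximating circuit may use an edge several times, so the parts
of a parse tree may overlap. As in lower bounds for read-$k$ branching
programs~\cite{brs}, we cut the computation into many small parts.
Put
\[
S=\lceil72r\rceil\,,\qquad\ell=4^S\,,\qquad\epsilon=\frac1{16S^2}\,.
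\]
Since $\ell=2^{O(r)}$, we can choose the constant $C$ so that
$C^r\geq10^4S^8\ell^2$ for all $r\geq1$. If $n\leq C^r$, the lower
bound is trivial, because the circuit must read at least three
variables. So assume $n>C^r$.

A rectangle $(\A_1,\ldots,\A_h)$ \emph{covers} a path if the edge set
of the path is a union of sets $A_1\in\A_1,\ldots,A_h\in\A_h$, not
necessarily disjoint, such that
\[
|A_j|\leq\epsilon n\ \mbox{ for all $j$,}\qquad\mbox{and}\qquad
|A_1|+\cdots+|A_h|\leq rn\,.
\]

\begin{lem}\label{lem:cover}
  If $t=\Min_r(n)$, then there are at most $(S^3t)^{2S^3}$ rectangles
  such that every path is covered by one of them.
\end{lem}

\begin{proof}
  For each path, fix a parse tree given by
  Lemma~\ref{lem:produce}(a). It has at most $rn$ variable leaves. Go
  through its nodes from the leaves upwards, and \emph{mark} a node if
  more than $\epsilon n/2$ of the variable leaves below it are not yet
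  below a marked node. Mark the root as well. No leaf is marked, since
  $\epsilon n/2\geq1$. The marked nodes cut the parse tree into
  \emph{parts}, each with a marked node at its top. Every part has at
  most $\epsilon n$ variable leaves, and every part except possibly
  that of the root has more than $\epsilon n/2$. So the number of
  parts is $h\leq1+2r/\epsilon\leq S^3$.

  Number the marked nodes in depth-first order. For each of them,
  record its gate and the number of its nearest marked ancestor, if it
  has one. There are at most $\sum_{h\leq S^3}(S^3t)^h\leq
  (S^3t)^{2S^3}$ possible records. For a fixed record, let $\A_j$
  consist of the edge sets of the $j$th parts of all fixed parse trees
  with this record. All these $j$th parts have the same gate at the
  top, and the same sequence of gates at which lower parts are
  attached. So any choice of one $j$th part for each $j$ gives a parse
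  tree. By Lemma~\ref{lem:produce}(a), it produces a connected
  multigraph. Hence $(\A_1,\ldots,\A_h)$ is a rectangle.
\end{proof}

\begin{lem}\label{lem:approx}
  Every rectangle covers at most
  $n!\cdot\exp\left(-n/(512S^4\ell^2)\right)$ paths.
\end{lem}

Together, the two lemmas give the lower bound of
Theorem~\ref{thm:approx}: by the choice of $C$,
\[
\ln t\ \geq\ \frac n{1024S^7\ell^2}-3\ln S\ \geq\ \frac n{C^r}\,.
\]

We will use the bounded differences inequality for permutations
(see~\cite{mcdiarmid}). Let $Z$ be a function of a uniformly random
path that changes by at most $D$ when two vertices are swapped. Then,
for $\Delta>0$,
\begin{equation}\label{eq:azuma}
  \prob{Z\geq\E Z+\Delta},\ \prob{Z\leq\E Z-\Delta}\ \leq\
  \exp\left(-\frac{\Delta^2}{2nD^2}\right)\,.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
  Fix a rectangle with its coloring $\chi$ from
  Lemma~\ref{lem:color}, and take a uniformly random path. For
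  $s\in[S]$ and $1\leq i\leq n-1-4^s$, call the set
  $\{v_{i+1},\ldots,v_{i+4^s}\}$ a \emph{window} of \emph{scale} $s$.
  Its \emph{left border} is the edge $e_i$, and its \emph{right
    border} is $e_{i+4^s}$. There are at least $n/2$ windows of each
  scale, and swapping two vertices alters at most $2\cdot4^s$ windows
  of scale $s$. The borders are the only edges of the path that leave
  a window. So, if the path is covered by sets $A_1,\ldots,A_h$, then
  \begin{equation}\label{eq:border}
    \mbox{every window of color $j$ has a border in $A_j$.}
  \end{equation}

  The idea is as follows. No color can be frequent, because each $A_j$
  is small. But if all colors are rare, then the windows sharing a
  border mostly have different colors, and a typical edge must lie in
  $\Omega(S)$ of the sets $A_j$.

  Let $p$ be the maximum, over all scales $s$ and colors $j$, of the
  probability that a uniformly random set of $4^s$ vertices has color
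  $j$. Suppose first that $p>1/(2S^2)$, and let $Z$ count the windows
  with the scale and the color attaining $p$. Then $\E Z\geq
  n/(4S^2)$. An edge borders at most two windows of one scale, so by
  \eqref{eq:border} every covered path has $Z\leq2\epsilon
  n=n/(8S^2)$. Now \eqref{eq:azuma}, with $D=2\ell$ and
  $\Delta=n/(8S^2)$, gives the lemma.

  So assume that $p\leq1/(2S^2)$. Let $Y$ be the number of ordered
  pairs of windows with the same color and the same left border, plus
  the number of those with the same color and the same right border.
  The two windows of a pair may coincide.

  \begin{clm}\label{clm:many}
    Every covered path has $Y\geq9Sn$.
  \end{clm}

  \begin{proof}
    Using \eqref{eq:border}, assign each window to a triple consisting
    of its color $j$, a border $e\in A_j$ of the window, and the side
    (left or right) of this border. At least $Sn/2$ windows are
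    assigned to at most $2rn$ triples. Any two windows with the same
    triple form a pair counted by $Y$. By the Cauchy--Schwarz
    inequality, $Y\geq(Sn/2)^2/(2rn)=S^2n/(8r)\geq9Sn$.
  \end{proof}

  The next claim rests on the fact that a symmetric function of many
  random elements is nearly uncorrelated with any function of a few of
  them; compare~\cite{dks}.

  \begin{clm}\label{clm:few}
    $\E Y\leq8Sn$.
  \end{clm}

  \begin{proof}
    Consider two window positions, of scales $s<s'$, with the same
    left or the same right border. The larger window $X$ is a disjoint
    union of $q=4^{s'-s}$ consecutive blocks of size $4^s$. Name them
    $X_1,\ldots,X_q$ so that $X_1$ is the smaller window. Let $\mu_j$
    be the fraction of blocks of color $j$. Permuting the blocks
    changes neither their joint distribution nor the set $X$.
    Therefore,
    \[
    \prob{\chi(X_1)=\chi(X)}=\E\mu_{\chi(X)}
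    \leq\Big(\E\sum_j\mu_j^2\Big)^{1/2}
    \leq\Big(\frac1q+\prob{\chi(X_1)=\chi(X_2)}\Big)^{1/2}.
    \]
    Given $X_1$, the block $X_2$ is a uniformly random $4^s$-element
    set conditioned on missing $X_1$. This condition has probability
    at least $1-\ell^2/n\geq1/2$. So
    $\prob{\chi(X_1)=\chi(X_2)}\leq2p\leq1/S^2$.

    Thus the two windows have the same color with probability at most
    $2^{-|s-s'|}+1/S$. This bound also holds when $s=s'$. Its sum over
    all $s,s'\in[S]$ is at most $3S+S=4S$, and there are fewer than
    $2n$ choices of the common border and its side.
  \end{proof}

  A swap alters at most $2\sum_s4^s\leq3\ell$ windows, and each window
  takes part in at most $4S$ of the pairs that $Y$ can count. By the
  two claims and \eqref{eq:azuma}, with $D=12S\ell$ and $\Delta=Sn$, a
  random path is covered with probability at most
  $\exp(-n/(288\ell^2))$.
\end{proof}

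\paragraph{The upper bound}
For $r<2$, use \eqref{eq:dp}. For $r\geq2$, we combine \eqref{eq:dp}
with the greedy rule for online Steiner trees, whose analysis is due
to Imase and Waxman~\cite{imase}. Compute all shortest path distances
$d(u,v)$ by the Floyd--Warshall algorithm, and put
$g_v=\min_{u<v}d(u,v)$ for $v\geq2$. Fix $k\in[n]$. Apply
\eqref{eq:dp}, with the weights $d$, to all sets of at most $k$
vertices, and output
\[
\min\Big\{M(X)+\sum_{v\notin X}g_v\colon 1\in X,\ |X|=k\Big\}\,.
\]
This takes $O(n^3(\euler n/k)^k)$ gates. Each term is the total weight
of some routes that connect all vertices, so the output is at least
$w:=\MST_n(x)$.

Doubling an optimal tree gives a closed walk of weight $2w$ through
all vertices. Hence $M(X)\leq2w$ for all $X$. Let $g$ be the $j$th
largest of the numbers $g_v$. The vertex $1$ and the $j$ vertices with
the largest $g_v$ are pairwise at distance at least $g$, so
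$(j+1)g\leq2w$. Taking for $X$ the vertex $1$ and the $k-1$ vertices
with the largest $g_v$, we see that the output is at most
\[
2w+\sum_{j=k}^{n-1}\frac{2w}{j+1}\leq\big(2+2\ln(n/k)\big)w\,.
\]
Now take $k=\lceil y\rceil$ with $y=n\euler^{1-r/2}$. Then the factor
is at most $r$, and $(\euler n/k)^k\leq\euler n\cdot(\euler
n/y)^y=\euler n\cdot\euler^{ry/2}$, where $ry=O(n\euler^{-r/3})$. \qed

\section{Proof of Theorem~\ref{thm:scalar}}

With scalar gates, a parse tree produces a nonnegative real vector $b$
indexed by the edges: each variable leaf contributes the product of
the scalars above it. Constant inputs can be ignored as in
Lemma~\ref{lem:produce}, and the circuit computes the maximum of
$\sum_eb_ex_e$ over all produced vectors. Write $b(X)$ for the sum of
$b_e$ over the edges inside a nonempty vertex set $X$. Giving weight
$1$ to these edges and $0$ to the others shows that
\begin{equation}\label{eq:forest}
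  b(X)\leq|X|-1\qquad\mbox{for every produced vector $b$.}
\end{equation}
Giving weight $1$ to the edges of a spanning tree and $0$ to the
others shows that some produced vector sums to $n-1$ on this tree. By
\eqref{eq:forest}, applied to single edges and to $X=[n]$, it is the
characteristic vector of the tree.

Let $n$ be large. For each path $P$, fix a parse tree producing its
characteristic vector $b_P$. Walk down from the root, always to a
child with the most distinct variables below it, until at most
$2(n-1)/3$ of them remain. More than $(n-1)/3$ then remain. Continue
through scalar gates to the next max or $+$ gate, and assign $P$ to
this gate. Let $a_P$ be the vector produced by the subtree at the node
reached; it vanishes outside $P$. This is a variant of the
decomposition step in~\cite{hertrich}.

It is enough to show that the set $\PP$ of paths assigned to one gate
has at most $n!\cdot2^{-\Omega(n)}$ members. Assume that $\PP$ is
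nonempty, and let $\phi(e)$ be the maximum of $a_P(e)$ over all
$P\in\PP$. Color the edge $e$ of $K_n$ \emph{red} if $\phi(e)>0$, and
\emph{blue} otherwise. Call a pair of adjacent edges \emph{forbidden}
if no member of $\PP$ contains both.

\begin{clm}\label{clm:triangle}
  Every path in $\PP$ has between $(n-1)/3$ and $2(n-1)/3$ red edges.
  Every triangle with edges of both colors contains a forbidden pair.
\end{clm}

\begin{proof}
  Let $P,P'\in\PP$. Replacing the chosen subtree of $P$ by that of
  $P'$ produces the vector $b_P+\lambda(a_{P'}-a_P)$ for some
  $\lambda>0$. If $X$ is a set of consecutive vertices of $P$, then
  $b_P(X)=|X|-1$, and \eqref{eq:forest} yields $a_{P'}(X)\leq a_P(X)$.

  Taking $|X|=2$, we get $a_P(e)=\phi(e)$ for every edge $e$ of $P$.
  So the red edges of $P$ are exactly the support of $a_P$, which
  gives the first statement. Taking $|X|=3$, we see that all
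  non-forbidden pairs within one triangle have the same sum of
  $\phi$-values. If none of its three pairs is forbidden, then $\phi$
  is constant on the triangle.
\end{proof}

Let $q$ be the fraction of red edges in $K_n$, and take a uniformly
random path. Its number of red edges has mean $q(n-1)$ and changes by
at most $4$ under a swap. If $q<1/4$ or $q>3/4$, then by
Claim~\ref{clm:triangle} and \eqref{eq:azuma}, the path lies in $\PP$
with probability $2^{-\Omega(n)}$.

Otherwise, the edges $e_1$ and $e_3$ differ in color with probability
at least $2q(1-q)-O(1/n)\geq1/3$. Whenever they do, $e_2$ differs from
one of them. So at least $1/6$ of all triangles have both colors and,
by Claim~\ref{clm:triangle}, at least $1/18$ of all pairs of adjacent
edges are forbidden. The number of forbidden pairs in the random path
therefore has mean at least $(n-2)/18$, and it changes by at most $6$
under a swap. It is $0$ for every member of $\PP$, so
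\eqref{eq:azuma} again bounds the probability of $\PP$ by
$2^{-\Omega(n)}$. \qed

\end{document}
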